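\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Meixner ensembles of order two]{A short proof of the
classification of $2\times2$ Meixner ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
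We give a short proof of the theorem of Bryc and Letac that Meixner
ensembles of real, complex or quaternionic $2\times2$ matrices fall into
six types. When a matrix is split into its trace and its traceless part,
the equation for the Laplace transform separates, and elementary arguments
find the admissible constants. The gamma family in the original statement
has to be completed by its boundary cases. We also give a short derivation
of the Bryc--Letac system of partial differential equations for matrices
of any order.
\end{abstract}

\maketitle

\section{Introduction}

Six families of laws on the line bear Meixner's name: binomial, Poisson,
negative binomial, Gaussian, gamma and hyperbolic. The same list comes out
of the study of orthogonal polynomials \cite{Meixner}, of quadratic
variance functions \cite{Morris}, and of quadratic regression \cite{LL}.
Answering a question of Anshelevich, Bryc and Letac \cite{BL} carried the
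regression problem over to matrices.

Let $\HH_{n,\beta}$ be the space of Hermitian $n\times n$ matrices with
real, complex or quaternionic entries, for $\beta=1,2,4$ respectively. A
random element of $\HH_{n,\beta}$, or its law, is an \emph{ensemble} if
the law is invariant under conjugation by the corresponding orthogonal,
unitary or symplectic group.

\begin{definition}
A square-integrable ensemble $\mX$ is a \emph{Meixner ensemble} if, for an
independent copy $\mY$ and $\mS=\mX+\mY$, there are real $A,B,C$ with
\begin{equation}\label{ABC}
\E\big((\mX-\mY)^2\,|\,\mS\big)=A\mS^2+B\mS+C\mI .
\end{equation}
\end{definition}

As in \cite{BL}, we always assume that the Laplace transform of $\mX$ is
finite on some non-empty open set, which need not contain $0$. Affine
images $\gamma\mX+\gamma'\mI$, $\gamma\neq0$, of a Meixner ensemble are
Meixner. By invariance $\E\mX$ and $\E\mX^2$ are scalar matrices, so a
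non-constant $\mX$ can be \emph{standardized} to have $\E\mX=0$ and
$\E\mX^2=\mI$. Then $C=2(1-A)\ne0$ (Remark \ref{R:A}), and \eqref{ABC}
takes the form
\begin{equation}\label{ab}
\E\big((\mX-\mY)^2\,|\,\mS\big)=\frac{2}{1+2a}\,(\mI+b\mS+a\mS^2).
\end{equation}

The main result of \cite{BL}, their Theorem 5.1, lists all Meixner
ensembles with $n=2$. Its proof, the only one we know of, rewrites
\eqref{ab} as a system of PDEs in the coefficients of the characteristic
polynomial and solves that system by elimination. To decide which
solutions are Laplace transforms it uses a refinement of Picard's theorem,
Lommel's theorem, the Gindikin-type theorem of Letac and Weso\l owski
\cite{LW}, and computer evaluations of Bessel functions.

We prove the theorem without any of these. In linear coordinates the
system has constant coefficients, and one of its two equations says that
the unknown is a function of the trace plus a function of the traceless
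part. Beyond standard properties of Laplace transforms, we need only the
fact that a Bessel function has a positive zero.

From \cite{BL} we keep the six families, the linearizing substitution, the
use of a simple zero to make the binomial exponent an integer, and the
convexity test that is applied there to one hyperbolic subcase. Our
coordinates also occur there, in the construction of examples. In the
gamma case we use Shanbhag's positivity argument \cite{Shanbhag}, developed
by Casalis and Letac \cite{CL}; see \cite[Appendix A]{Sokal}. In the
negative binomial case we read the mass of an atom off a binomial series,
a device used for instance in \cite{Matysiak}.

Section \ref{S:Laplace} linearizes \eqref{ab}. Section \ref{S:Examples}
describes the six families, and Section \ref{S:Main} proves the
classification. Section \ref{S:Add}, on which that proof does not depend,
treats the boundary gamma laws and the system of PDEs for general $n$.

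\section{Laplace transforms}\label{S:Laplace}

Put $\langle x|y\rangle=\Re\tr(xy)$,
$L(\theta)=\E e^{\langle\theta|\mX\rangle}$ and $k=\log L$. The interior
$\Theta$ of $\{L<\infty\}$ is convex and invariant under conjugation.
Averaging over an orbit shows that it contains a scalar matrix.

For an orthonormal basis $(e_i)$ of $\HH_{n,\beta}$ and a scalar function
$h$, define the matrices
\[
Dh=\sum_i e_i\,\partial_ih,\qquad
D^2h=\sum_{i,j}e_ie_j\,\partial_i\partial_jh .
\]
Thus $D$ and $D^2$ multiply $e^{\langle\theta|x\rangle}$ by $x$ and $x^2$.
Also $D\tr\theta=\mI$ and $D^2e^h=e^h\big(D^2h+(Dh)^2\big)$.

\begin{proposition}\label{P:linear}
For a square-integrable ensemble $\mX$, let
\[
F(\theta)=\begin{cases}
\exp\big(-4ak(\theta)-b\tr\theta\big)&\text{if }a\ne0,\\
e^{-b\tr\theta}\big(k(\theta)+\frac1{2b}\tr\theta\big)
 &\text{if }a=0,\ b\neq0,\\
k(\theta)-\frac12(\tr\theta)^2&\text{if }a=b=0.
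\end{cases}
\]
Then \eqref{ab} holds if and only if $D^2F=(b^2-4a)F\,\mI$ on $\Theta$.
\end{proposition}

\begin{proof}
Reweight the law of $(\mX,\mY)$ by
$e^{\langle\theta|\mS\rangle}/L(\theta)^2$. The two matrices remain
i.i.d., with mean $m=Dk$ and variance $v=D^2L/L-m^2=D^2k$. So
$(\mX-\mY)^2$, $\mS$ and $\mS^2$ have means $2v$, $2m$ and $2v+4m^2$. By
uniqueness of Laplace transforms, \eqref{ab} holds exactly when its two
sides have the same reweighted mean for every $\theta\in\Theta$, that is,
when
\begin{equation}\label{variance}
v-\mI-2bm-4am^2=0 .
\end{equation}
Differentiation shows that $D^2F-(b^2-4a)F\,\mI$ is the left side of
\eqref{variance} multiplied by $-4aF$, by $e^{-b\tr\theta}$ and by $1$ in
the three cases.
\end{proof}

\begin{remark}\label{R:A}
If $A=1$ in \eqref{ABC}, the same computation gives $4m^2+2Bm+C\mI=0$. By
continuity the eigenvalues of $m$ are then constant on $\Theta$. Since $m$
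is scalar at a scalar $\theta$, it is constant, and so is $\mX$.
\end{remark}

Formulas for $L$ will first be obtained locally. The next lemma extends
them.

\begin{lemma}\label{L:extend}
Let $L$ be the Laplace transform of a probability measure on a Euclidean
space, and let $G$ be real analytic on a connected open set $\Omega$. If
$L=G$ near one point of $\Omega$, then $L=G$ on $\Omega$.
\end{lemma}

\begin{proof}
By the Pringsheim--Landau theorem \cite[Chapter II, Theorem 5b]{Widder},
the Laplace transform of a positive measure on $\RR$ cannot be continued
analytically across a finite endpoint of its interval of convergence.
Apply this on each line through a point near which $L=G$. We get $L=G$ on
every open ball in $\Omega$ that contains this point. Any point of
$\Omega$ is reached by a finite chain of such balls.
\end{proof}

\section{Examples of Meixner ensembles}\label{S:Examples}

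In this section and the next, $n=2$. The traceless matrices form a
Euclidean space of dimension $d=\beta+1\geq2$, with inner product
$t\cdot t'=\frac12\langle t|t'\rangle$. Such a matrix $t$ has eigenvalues
$\pm|t|$, so $t^2=|t|^2\mI$ and conjugation is transitive on spheres.
Write
\[
\mX=\tfrac12(\xi\mI+V),\qquad \theta=s\mI+t,\qquad
\langle\theta|\mX\rangle=s\xi+t\cdot V,
\]
with $V,t$ traceless. The Laplace transform $L(s,t)$ of an ensemble is
radial in $t$. If $\nabla$ and $\Delta$ are the gradient and Laplacian in
$t$, then $2D=\mI\partial_s+\nabla$, and so
\begin{equation}\label{D2}
4D^2f=(f_{ss}+\Delta f)\,\mI+2\nabla f_s .
\end{equation}

Fix a traceless unit vector $\omega$, and let $U$ be uniform on the unit
sphere. Define even entire functions by $\calI(r)=\E e^{r\omega\cdot U}$
and $\calJ(r)=\calI(ir)$. As $\calI(|t|)=\E e^{t\cdot U}$ and $|U|=1$,
\[
\Delta\calI(|t|)=\calI(|t|),\qquad \Delta\calJ(|t|)=-\calJ(|t|).
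\]
The second equation reads $\calJ''+(\beta/r)\calJ'+\calJ=0$. Hence $\calJ$
is a multiple of $r^{(1-\beta)/2}J_{(\beta-1)/2}(r)$, and it has a
smallest positive zero $\ell$ \cite[Chapter XV]{Watson}. By uniqueness for
the differential equation this zero is simple, so
\begin{equation}\label{zero}
\calJ'(\ell)<0,\qquad \calJ''(\ell)=-(\beta/\ell)\calJ'(\ell)>0 .
\end{equation}

We now recall the families constructed in \cite[Section 3]{BL}, up to
scale, through their Laplace transforms near $0$. An ensemble is
\emph{trivial} if $V=0$.

\subsection{Binomial, Poisson and negative binomial ensembles}
The matrix $\frac12(\mI+U)$ is a uniformly distributed projection of rank
one. Denote its law by $\mu_1$. The measure $\nu=q_1\mu_1+q_2\delta_\mI$
has mass $q=q_1+q_2$ and Laplace transform
\begin{equation}\label{M}
M(s,t)=q_1e^s\calI(|t|)+q_2e^{2s}.
\end{equation}
For $q_1,q_2\ge0$, the \emph{binomial}, \emph{Poisson} and \emph{negative
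binomial} ensembles have the transforms
\[
(1-q+M)^N,\qquad e^{M-q},\qquad \Big(\frac{1-q}{1-M}\Big)^{p}.
\]
In the first, $N$ is a positive integer and $q\le1$. In the last, $p>0$
and $q<1$. Each is the law of a sum of a random number of independent
projections.

\subsection{Gaussian ensembles}
These are the invariant Gaussian laws, possibly singular.

\subsection{Gamma ensembles}
These are the trivial ensembles with transform $(1-s)^{-p}$, $p>0$, and
the ensembles with transform
\begin{equation}\label{gamma}
\big(1-2c\sqrt d\,s+d\,s^2-|t|^2\big)^{-p},\qquad c\ge1,\quad p\ge\beta/2 .
\end{equation}
Definition 3.6 of \cite{BL} includes only \eqref{gamma} with $c>1$ and
$p>\beta/2$. The other laws just listed are also Meixner ensembles
(Section \ref{S:gamma}), so the classification must include them.

\subsection{Hyperbolic ensembles}
For $p>0$, the trivial hyperbolic ensembles have transform
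$\big(\cos\phi/\cos(s-\phi)\big)^p$ with $|\phi|<\pi/2$. The
\emph{exceptional} hyperbolic ensemble has transform $\calJ(|t|)^{-p}$.

\section{Meixner ensembles on $2\times2$ matrices}\label{S:Main}

\begin{theorem}[Bryc and Letac]\label{T:main}
Let $\mX$ be a standardized Meixner ensemble on $\HH_{2,\beta}$ with
parameters $a,b$ and $\Theta\ne\emptyset$. Then $\mX$ is an affine image
of
\begin{enumerate}
\item[(i)] a binomial ensemble if $a<0$, and then $N=-1/(4a)$ is an
integer;
\item[(ii)] a Poisson ensemble if $a=0$ and $b\ne0$;
\item[(iii)] a negative binomial ensemble if $b^2>4a>0$;
\item[(iv)] a Gaussian ensemble if $a=b=0$;
\item[(v)] a gamma ensemble if $b^2=4a>0$;
\item[(vi)] a trivial or an exceptional hyperbolic ensemble if $b^2<4a$,
the latter only when $b=0$.
\end{enumerate}
\end{theorem}

\subsection{Separation of variables}

\begin{lemma}\label{L:separate}
Let $f$ be real analytic near $(s_0,0)$ and radial in $t$. Suppose that
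$4D^2f=\eps f\,\mI$ with $\eps\in\{1,0,-1\}$. Then near $(s_0,0)$, with
real constants,
\begin{equation}\label{f}
f(s,t)=\begin{cases}
c_-e^{-s}+c_+e^s+\la\,\calI(|t|)&\text{if }\eps=1,\\
c_0+c_1s+\la\,(d\,s^2-|t|^2)&\text{if }\eps=0,\\
\rho\cos(s-\phi)+\la\,\calJ(|t|),\quad\rho\ge0,\ |\phi|\le\pi,
 &\text{if }\eps=-1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{D2}, $\nabla f_s=0$ and $f_{ss}+\Delta f=\eps f$. The first
equation gives $f=u(s)+w(t)$. The second becomes
$u''-\eps u=\eps w-\Delta w$, so both sides are constant. If $\eps\ne0$,
we make this constant zero by moving a constant from $w$ to $u$. If
$\eps=0$, we call it $2d\la$. Now $w$ is a power series in $|t|^2$, and
$\Delta|t|^{2j}=2j(2j+d-2)|t|^{2j-2}$. So its equation determines $w$ from
$w(0)$, and $w$ is $w(0)\calI(|t|)$, $w(0)-\la|t|^2$ or $w(0)\calJ(|t|)$.
Solving for $u$ gives \eqref{f}.
\end{proof}

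\subsection{Proof of Theorem \ref{T:main}}

Replacing $\mX$ by $-\mX$ if necessary, assume $b\geq0$. Choose $\gamma>0$
so that $\eps=4\gamma^2(b^2-4a)$ is $1$, $0$ or $-1$. By Proposition
\ref{P:linear} and Lemma \ref{L:separate}, $F(\gamma\theta)$ agrees near
some point $(s_0,0)$ with one of the functions \eqref{f}. Let $f$ denote
this function, on the whole space.

\medskip\noindent\emph{Gaussian case: $a=b=0$.}
Here $k$ is a quadratic polynomial on an open set, hence everywhere by
Lemma \ref{L:extend}. So $\mX$ is Gaussian.

\medskip\noindent\emph{Poisson case: $a=0$, $b>0$.}
Here $\gamma=1/(2b)$, and by Lemma \ref{L:extend}
\[
k(\gamma\theta)+s/(2b^2)=e^sf=c_-+\la e^s\calI(|t|)+c_+e^{2s}
\]
everywhere. The left side is the logarithm of the Laplace transform of an
affine image of $\mX$, so it is convex and vanishes at $0$. Its Laplacian
in $t$ at $0$ is $\la$, so $\la\ge0$. Convexity as $s\to\infty$ gives
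$c_+\ge0$. It therefore equals $M-q$ with $q_1,q_2\geq0$.

\medskip
From now on $a\ne0$. Put $p=1/(4a)$. Then $F(\gamma\theta)^{-p}$ is the
Laplace transform of $\mZ=\gamma(\mX+pb\,\mI)$, and for the rest of the
proof $L,\xi,V$ refer to $\mZ$. By Lemma \ref{L:extend},
\[
L=f^{-p}\quad\text{on the component $\Omega$ of $\{f>0\}$ that contains
$(s_0,0)$.}
\]
On the segment from $(s_0,0)$ to the origin, $L$ is bounded above by
convexity and is bounded away from $0$ by Jensen's inequality. So $f$ has
no first zero on this segment. Thus $0\in\Omega$ and $f(0)=1$. Since
$\nabla f(0)=0$,
\begin{equation}\label{sign}
-p\,\Delta f(0)=\Delta L(0)=\E|V|^2\ge0 .
\end{equation}
This fixes the sign of $\la$ in each of the remaining cases.

\medskip\noindent\emph{Binomial case: $a<0$.}
Here $\eps=1$, $N=-p>0$ and $\la\geq0$. By Jensen's inequality, $f=L^{1/N}$
cannot tend to $0$ at a boundary point of $\Omega$, so $\Omega$ is the
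whole space. Letting $s\to\pm\infty$ in $f>0$ gives $c_\pm\ge0$. Thus
$\mZ+\frac N2\mI$ has transform $(e^sf)^N=(1-q+M)^N$, with $q_1=\la$,
$q_2=c_+$ and $q\le1$.

On any line, $L$ and $f$ extend to entire functions of one variable with
$L'/L=Nf'/f$. If $f$ has a simple complex zero there, comparing residues
shows that $N$ is an integer. When $c_+=c_-=0$, the function
$f(0,r\omega)=\calI(r)$ has the simple zero $r=i\ell$. Otherwise at least
two of $c_-,\la,c_+$ are positive, because $\mZ$ is not constant. Then for
a fixed large $|t|$ the polynomial $c_-+\la\calI(|t|)z+c_+z^2$ has a simple
non-zero root $z=e^s$, which gives a simple zero of $f(\cdot,t)$.

\medskip\noindent\emph{Negative binomial case: $b^2>4a>0$.}
Here $\eps=1$, $p>0$ and $\la\le0$. Replacing $\mZ$ by $-\mZ$ if necessary,
assume $c_-\ge c_+$. Since $c_-+c_+=1-\la\geq1$, we have $c_->0$ and
\[
f(s,0)=(1-\la)\cosh s-(c_--c_+)\sinh s+\la\ge1\qquad(s\le0).
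\]
So $\Omega$ contains the negative $s$-axis. On $\Omega$ the law $\mu$ of
$\mZ-\frac p2\mI$ has transform
\[
(e^sf)^{-p}=\Big(\frac{1-q}{1-M}\Big)^p,\qquad
q_1=-\frac{\la}{c_-}\ge0,\quad q_2=-\frac{c_+}{c_-},\quad
1-q=\frac1{c_-}>0 .
\]
It remains to see that $q_2\ge0$. Near a point far out on the negative
$s$-axis we have $q_1e^s\calI(|t|)+|q_2|e^{2s}<1$. The binomial series and
uniqueness of Laplace transforms of signed measures then give
\[
\mu=(1-q)^p\sum_{j\ge0}\binom{p+j-1}{j}\nu^{*j}
\]
on bounded sets. Only the terms $j=1,2$ can charge matrices of trace $2$.
Moreover $\nu^{*2}(\{\mI\})=q_1^2\Pr(U+U'=0)=0$, where $U'$ is an
independent copy of $U$. Hence $(1-q)^pp\,q_2=\mu(\{\mI\})\ge0$.

\medskip\noindent\emph{Gamma case: $b^2=4a>0$.}
Here $\eps=0$, $p>0$, $c_0=1$ and $\la\ge0$. If $\la=0$, a multiple of
$\mZ$ has transform $(1-s)^{-p}$. Otherwise, after multiplying $\mZ$ by a
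non-zero constant, we have $\la=1$ and $c_1=-2c\sqrt d$ with $c\ge0$. Then
\[
f=y^2-|t|^2+1-c^2,\qquad y=c-\sqrt d\,s .
\]
If $c<1$, the whole $s$-axis lies in $\Omega$ and the positive convex
function $L(s,0)$ tends to $0$ at both ends, which is impossible. So
$c\ge1$.

For $|u|\le1$ we have $f\geq1$ on the ray $(y,t)=(c+\tau,\tau u)$,
$\tau\ge0$. Thus $\E\exp\big(\tau(u\cdot V-\xi/\sqrt d)\big)\le1$ for all
$\tau\geq0$, which forces $u\cdot V\le\xi/\sqrt d$ almost surely. A
countable dense set of $u$ gives $|V|\le\xi/\sqrt d$. Therefore, at $t=0$
and $y\ge c$,
\begin{align*}
0\le\E\big[(\xi^2/d-|V|^2)e^{s\xi}\big]&=(\partial_y^2-\Delta)f^{-p}\\
&=2pf^{-p-2}\big(2(p+1)y^2-(d+1)f\big).
\end{align*}
Letting $y\to\infty$ yields $2(p+1)\ge d+1$, that is, $p\ge\beta/2$.

\medskip\noindent\emph{Hyperbolic case: $b^2<4a$.}
Here $\eps=-1$, $p>0$ and $\la\ge0$. If $\la=0$, then $\rho\cos\phi=1$ and
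$\mZ$ is a trivial hyperbolic ensemble. If $\rho=0$, then
$L=\calJ(|t|)^{-p}$, and $b=0$ because $\gamma pb\,\mI=\E\mZ=0$.

Suppose that $\rho$ and $\la$ are both positive. Move along the $s$-axis
from $0$ to $\phi$ and then to $s_1=\phi+\pi/2$, and from there go straight
to $(s_1,r\omega)$, where $0<r<\ell$. We have $f>0$ on this path, so its
endpoint lies in $\Omega$. At the endpoint $f_s=-\rho$ and $f_{ss}=0$. In
the direction $(\la\calJ'(r)/\rho,\ \omega)$ the first derivative of $f$ is
therefore $0$ and the second is $\la\calJ''(r)$. Since $L=f^{-p}$ is
convex, $\calJ''(r)\le0$. Letting $r\uparrow\ell$ contradicts
\eqref{zero}. \qed

\begin{remark}
In the negative binomial case, \cite{BL} seeks the sign of $q_2$ by
restricting $L$ to scalar $\theta$. That restriction cannot detect it. For
$q_1=5/6$ and $q_2=-1/6$ we have $1-M(s,0)=(1-e^s/2)(1-e^s/3)$, so the
restriction is the transform of a sum of two independent negative binomial
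variables. This is why we look at the atom at $\mI$.
\end{remark}

\section{Additional observations}\label{S:Add}

\subsection{The boundary gamma laws}\label{S:gamma}
Laws with transforms of the form \eqref{gamma} are studied in \cite{LW}.
Here is a direct check that they exist on the whole stated range. Let
$Q=y^2-|t|^2$ with $y>|t|$. By Lorentz invariance and homogeneity,
\[
\int_{\eta>|v|}e^{-y\eta+t\cdot v}(\eta^2-|v|^2)^{p-1-\beta/2}\,d\eta\,dv
=\mathrm{const}\cdot Q^{-p}\qquad(p>\beta/2).
\]
With $y=c-\sqrt d\,s$, the function \eqref{gamma} equals
$\sum_{j\geq0}\binom{p+j-1}{j}(c^2-1)^jQ^{-p-j}$ near the origin. It is
thus the transform of an ensemble for $c\ge1$ and $p>\beta/2$, and also for
$p=\beta/2$ by the continuity theorem.

Every gamma ensemble, trivial or not, satisfies $D^2(L^{-1/p})=0$ by
\eqref{D2}. In the notation of the proof of Proposition \ref{P:linear},
this says $v=m^2/p$. So \eqref{ABC} holds with $A=1/(1+2p)$ and $B=C=0$,
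and standardizing gives $b^2=4a=1/p$.

\subsection{The system of PDEs}
The system in \cite[Theorem 4.1]{BL} was not needed above, but it too
follows quickly from Proposition \ref{P:linear}. Let $n$ be arbitrary.
Define $\sigma_j(\theta)$ by $P(z)=\det(\mI+z\theta)=\sum_j\sigma_jz^j$,
with $\sigma_j=0$ unless $0\le j\le n$. For $\beta=4$ we use the Moore
determinant. In the three cases of Proposition \ref{P:linear}, let $h$ be
\[
\exp(-4ak-b\tr\theta),\qquad k+\tfrac1{2b}\tr\theta,\qquad k,
\]
respectively. On the matrices in $\Theta$ with distinct eigenvalues,
invariance gives $h=g(\sigma_1,\dots,\sigma_n)$ with $g$ analytic.
Subscripts on $g$ denote partial derivatives.

\begin{theorem}[Bryc and Letac]
A square-integrable ensemble on $\HH_{n,\beta}$ with $\Theta\ne\emptyset$
satisfies \eqref{ab} if and only if, for $1\le j\le n$,
\begin{equation}\label{system}
\sum_{l,m\le j}\sigma_{l+m-1-j}\,g_{lm}
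-\sum_{l,m>j}\sigma_{l+m-1-j}\,g_{lm}-\frac\beta2(n-j)\,g_{j+1}
\end{equation}
equals $(b^2-4a)g\,\delta_{j1}$, $2b\,g_j$ or $\delta_{j1}$, respectively.
If such an ensemble is standardized, then as $\sigma\to0$ the pair
$(g,g_1)$ tends to $(1,-b)$, $(0,\frac1{2b})$ or $(0,0)$, respectively.
\end{theorem}

\begin{proof}
By Proposition \ref{P:linear}, \eqref{ab} says that $D^2h$ equals
$(b^2-4a)h\,\mI$, $2b\,Dh$ or $\mI$. By invariance and continuity it is
enough to test this at diagonal $\theta$ with distinct entries $x_i$. There
$D\sigma_1=\mI,D\sigma_2,\dots,D\sigma_n$ form a basis of the diagonal
matrices, since the Jacobian of $x\mapsto\sigma$ is a Vandermonde
determinant. We show that \eqref{system} is the coefficient of $D\sigma_j$
in
\[
D^2h=\sum_{l,m}g_{lm}\,D\sigma_l\,D\sigma_m+\sum_mg_m\,D^2\sigma_m .
\]

From $DP(z)=zP(z)(\mI+z\theta)^{-1}$ we get
\begin{align*}
DP(z)\,DP(w)&=zw\,\frac{P(w)DP(z)-P(z)DP(w)}{z-w}\\
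&=\sum_{i,j}\sigma_i\,D\sigma_j\;zw\,\frac{z^jw^i-z^iw^j}{z-w}.
\end{align*}
The factor after $D\sigma_j$ is a sum of monomials $\pm z^lw^m$ with
$l+m=i+j+1$. For $i<j$ they are those with $l,m\le j$, with sign $+$. For
$i>j$ they are those with $l,m>j$, with sign $-$. This gives the two sums
in \eqref{system}.

Next, $\sigma_m$ is the sum of the principal minors of order $m$. For a
matrix with diagonal $x$ it is
$\sigma_m(x)-\sum_{i<l}|\theta_{il}|^2\,\partial_{x_i}\partial_{x_l}
\sigma_m(x)$, up to terms of degree at least three in the off-diagonal
entries. In terms of matrix units,
$D^2|\theta_{il}|^2=\frac\beta2(E_{ii}+E_{ll})$. Also
$\partial_{x_i}^2\sigma_m(x)=0$ and
$\sum_l\partial_{x_l}\sigma_m(x)=(n-m+1)\sigma_{m-1}(x)$. Hence at diagonal
matrices $D^2\sigma_m=-\frac\beta2(n-m+1)D\sigma_{m-1}$, which gives the
last term of \eqref{system}.

For the limits we show that $0\in\Theta$. The complexification of
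$\HH_{n,\beta}$ is a space of complex matrices, of order $2n$ if $\beta=4$.
On its solutions of $x^2=(b^2-4a)\mI$, the trace takes finitely many
values. By the Nullstellensatz, some non-zero polynomial $R(\tr x)$ lies in
the ideal generated by the entries of $x^2-(b^2-4a)\mI$. Substituting $D$
for $x$ gives $R(d/ds)F(s\mI)=0$, so $F(s\mI)$ extends to an entire
function of $s$. If $a\ne0$, its value at $0$ is $1$ by continuity. In
every case, then, $L(s\mI)$ continues analytically across $s=0$, and by
Lemma \ref{L:extend}, applied to $\tr\mX$, it is finite near $s=0$. As
$\Theta$ contains a scalar matrix, convexity gives $0\in\Theta$.

A symmetric function of $x_1,\dots,x_n$ that is analytic at $0$ is an
analytic function of $\sigma$ at $0$. So the limits exist, and they are
given by $g(0)=h(0)$ and $g_1(0)\,\mI=Dh(0)$.
\end{proof}

\end{document}
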